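\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname*{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Unusual poles from a virial identity]
{Unusual poles of the $\zeta$ and $\eta$-functions of a regular
singular operator, from a virial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Falomir, Muschietti,
Pisani and Seeley on the resolvent expansion and the unusual poles of
the $\zeta$ and $\eta$-functions of a first order system with a regular
singularity. A virial identity reduces the trace of the resolvent to two
boundary terms. The regular end gives the usual poles, and the singular
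end gives the unusual ones through a geometric series. No Bessel
asymptotics, entire function theory or contour deformation is needed. An
overall sign in the original formulas is corrected.

\bigskip

\noindent PACS numbers: 02.30.Tb, 02.30.Sa, 03.65.Db

\noindent Mathematical Subject Classification: 81Q10, 34L40, 34B20
\end{abstract}

\maketitle

\section{Introduction}

One-loop effective actions and vacuum energies are commonly defined
through the $\zeta$-function of a differential operator
\cite{Dowker,Hawking}, whose poles govern the divergences to be
renormalized. For elliptic boundary problems of order $d$ with smooth
coefficients on a compact $n$-dimensional manifold, under the hypotheses
of \cite{Seeley}, these poles are simple and confined to the points
$s=(n-j)/d$, $j=0,1,2,\dots$

Singular coefficients change this picture. Logarithmic terms can appear
in the heat trace \cite{Callias,BS}. When the singularity allows several
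self-adjoint extensions, one also meets exponents that vary continuously
with its strength, as Mooers found for cones \cite{Mooers} and Falomir,
Pisani and Wipf for a singular oscillator \cite{FPW}.

\bigskip

Falomir, Muschietti, Pisani and Seeley \cite{FMPS} worked out this
phenomenon completely for a first order system on $(0,1)$ with a
coefficient $g/x$, $|g|<\frac12$. They showed that, when the boundary
condition at the origin breaks scale invariance, the trace of the
squared resolvent contains the powers $\lambda^{-2-2|g|k}$, and they
computed the residues of the $\zeta$ and $\eta$-functions at the
corresponding points $s=-2|g|k$. Their proof, reviewed in \cite{FP12},
builds the resolvents of two special extensions from Bessel functions,
integrates their kernels, interpolates between them, and inserts
Hankel's expansions. Second order analogues are treated in \cite{FMP}
and, through Krein's formula and scaling, in \cite{FP05}.

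The shortest alternative known to us is the argument principle, applied
to cones by Kirsten, Loya and Park \cite{KLP} and formulated for general
sequences by Fucci, Piorkowski and Stanfill \cite{FPS}. In that method
one writes the secular equation in terms of Bessel functions, identifies
its zeros with the eigenvalues, multiplicities included, and justifies a
contour deformation by growth estimates or Hadamard's factorization.
Hankel's expansions are then still required.

\bigskip

Our purpose is to prove the theorem of \cite{FMPS} without any of these
steps. Because the differential expression is homogeneous, the trace of
the resolvent kernel on the diagonal is the derivative of a quadratic
expression in the solutions. Its integral is therefore a sum of two
boundary terms. The term at $x=1$ obeys a Riccati equation, which gives
the integer powers of $\lambda$. The term at $x=0$ is, up to an
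exponentially small error, an elementary function of $\lambda^{2g}$,
which gives the unusual powers. All extensions are treated at once, and
the eigenvalues never have to be located. The whole argument consists of
integration by parts, one estimate for a scalar linear equation, and
Euler's integrals. No result of \cite{FMPS} is used.

The ingredients are classical. Identity (\ref{virial}) is of virial, or
Rellich, type. In terms of Bessel functions it amounts to Lommel's
integrals \cite[\S5.11]{Watson}, and such primitives also appear in
Appendix A of \cite{FMPS}. Eq.~(\ref{Ipm}) is a standard integral for
Macdonald's function \cite[\S6.22]{Watson}. The Cayley transform of the
Riccati equation is a familiar tool for Weyl functions \cite{CG}, and
the passage from an asymptotic expansion to the poles of a Mellin
transform is the usual one. What we add is their combination, through
the exact formula (\ref{exact}).

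\bigskip

Section \ref{operator} introduces the operator and two solutions of its
eigenvalue equation. The resolvent is written down in Section
\ref{resolvent}, and its trace is evaluated in Section \ref{trace}. The
results of \cite{FMPS} are then obtained as Theorem \ref{thm-res} in
Section \ref{expansion} and Theorem \ref{thm-zeta} in Section
\ref{spectral}. Section \ref{sign} explains a sign by which our formulas
differ from the original ones.

\section{The operator and two solutions}\label{operator}

Fix $-\frac12<g<\frac12$. For
$\Phi=(\phi_1,\phi_2)\in\mathbf{L_2}((0,1);\mathbb{C}^2)$ put
\begin{equation}\label{D}
 D_x\Phi=\Big(\phi_2'+\frac gx\,\phi_2\,,\ -\phi_1'+\frac gx\,\phi_1\Big).
\end{equation}
The maximal domain consists of the locally absolutely continuous $\Phi$
with $D_x\Phi=(f_1,f_2)\in\mathbf{L_2}$. For such $\Phi$, the functions
$u=x^{-g}\phi_1$ and $v=x^g\phi_2$ have the integrable derivatives
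$-x^{-g}f_2$ and $x^gf_1$, so they are continuous on $[0,1]$. We set
$C_1[\Phi]=u(0)$ and $C_2[\Phi]=v(0)$. Given real
$(\alpha,\beta)\neq(0,0)$, the operator $D=D^{(\alpha,\beta)}$ is the
restriction of $D_x$ by the conditions
\begin{equation}\label{BC}
 \alpha\,C_1[\Phi]+\beta\,C_2[\Phi]=0,\qquad \phi_1(1)=0 .
\end{equation}
These are the extensions studied in \cite{FMPS}.

Write $\Phi\cdot\Psi=\phi_1\psi_1+\phi_2\psi_2$ and
$[\Phi,\Psi]=\phi_1\psi_2-\phi_2\psi_1$, with no complex conjugation. On
the maximal domain the bracket is continuous on $[0,1]$, its value at
$0$ is $C_1[\Phi]C_2[\Psi]-C_2[\Phi]C_1[\Psi]$, and
\begin{equation}\label{Lagrange}
 [\Phi,\Psi]'=\Phi\cdot D_x\Psi-D_x\Phi\cdot\Psi .
\end{equation}
If $\Phi$ and $\Psi$ satisfy (\ref{BC}), the bracket vanishes at both
ends. Since $D$ commutes with complex conjugation, it is symmetric.

\bigskip

Let $\Im\lambda>0$. The equation $D_x\Phi=\lambda\Phi$ reads
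\begin{equation}\label{ode}
 \phi_1'=\frac gx\,\phi_1-\lambda\phi_2,\qquad
 \phi_2'=\lambda\phi_1-\frac gx\,\phi_2 ,
\end{equation}
or $u'=-\lambda x^{-2g}v$, $v'=\lambda x^{2g}u$. The latter system has
integrable coefficients on $[0,1]$. Hence each pair $(C_1,C_2)$
determines a unique solution, and this solution lies in the maximal
domain. The bracket of two solutions is constant, by (\ref{Lagrange}).

\subsection{The solution satisfying the condition at the origin}

From now on $\Phi$ is the solution with $(C_1,C_2)=(\beta,-\alpha)$.
Eq.~(\ref{Lagrange}), applied to $\overline\Phi$ and $\Phi$, gives
\[
 \Im\big(\overline{\phi_1(x)}\,\phi_2(x)\big)
 =\Im\lambda\int_0^x|\Phi|^2\,dy>0,\qquad 0<x\leq1 .
\]
Thus $\phi_1(x)\neq0$, and the quotient $m=\phi_2/\phi_1$ satisfies
\begin{equation}\label{Riccati}
 \Im m>0,\qquad m'=\lambda\,(1+m^2)-\frac{2g}{x}\,m .
\end{equation}

\subsection{The decaying solution}

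Put $\mu=-i\lambda$, so that $\Re\mu>0$, and use principal branches for
all powers. Let
\begin{equation}\label{Ipm}
 I_\pm(x)=\int_0^\infty e^{-\mu(y+x^2/y)/2}\,y^{\pm g-1/2}\,dy .
\end{equation}
Then $I_\pm(0)=\Gamma(\frac12\pm g)\,(2/\mu)^{1/2\pm g}$.
Differentiating under the integral and substituting $y\to x^2/y$, we
find $I_\pm'=-\mu\,x^{\pm2g}I_\mp$. Therefore
\[
 \Xi=(\xi_1,\xi_2)=\frac1{I_-(0)}\,\big(x^gI_-\,,\ -i\,x^{-g}I_+\big)
\]
solves (\ref{ode}), with
\[
 C_1[\Xi]=1,\qquad C_2[\Xi]=-i\kappa\mu^{-2g},\qquad
 \kappa:=\frac{4^g\,\Gamma(\frac12+g)}{\Gamma(\frac12-g)} .
\]
Writing $\nu=\frac12-g$, we get
\begin{equation}\label{W}
 W:=[\Phi,\Xi]=\alpha-i\beta\kappa\mu^{-2g}
 =\alpha+\beta\kappa\,e^{-i\pi\nu}\lambda^{-2g}.
\end{equation}

If $\beta=0$, then $W=\alpha$. Otherwise
$|\Im W|\geq|\beta|\kappa\cos(\pi g)\,|\lambda|^{-2g}$, because
$|\arg\mu^{-2g}|\leq\pi|g|$. In particular $W\neq0$. Also, $y+1/y\geq2$
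implies $I_\pm(1)=O(e^{-\Re\mu})$ for $\Re\mu\geq1$. Consequently
\begin{equation}\label{bounds}
 1/W=O(|\lambda|),\qquad \Xi(1)=O\big(|\lambda|\,e^{-\Im\lambda}\big)
 \qquad\text{for }\Im\lambda\geq1 .
\end{equation}

\section{The resolvent}\label{resolvent}

The solution
\begin{equation}\label{Psi}
 \Psi=\Xi-\frac{\xi_1(1)}{\phi_1(1)}\,\Phi
\end{equation}
has $\psi_1(1)=0$ and $[\Phi,\Psi]=W$. For $f\in\mathbf{L_2}$ define
\begin{equation}\label{G}
 \big(G(\lambda)f\big)(x)=\frac1W\Big\{\Psi(x)\int_0^x\Phi\cdot f\,dy
 +\Phi(x)\int_x^1\Psi\cdot f\,dy\Big\}.
\end{equation}
This function satisfies (\ref{BC}), since its boundary values are a
multiple of those of $\Phi$ at $0$ and a multiple of those of $\Psi$ at
$1$. Moreover,
\[
 (D_x-\lambda)\,G(\lambda)f
 =\frac1W\big\{(\Phi\cdot f)\,(\psi_2,-\psi_1)
 -(\Psi\cdot f)\,(\phi_2,-\phi_1)\big\}=f .
\]
So $D-\lambda$ is onto, and by conjugation so is $D-\overline\lambda$.
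It follows that $D$ is self-adjoint and that
$G(\lambda)=(D-\lambda)^{-1}$. The kernel of $G(\overline\lambda)$ is
the complex conjugate of that of $G(\lambda)$.

Since $\Phi,\Psi\in\mathbf{L_2}$, the kernel $G(x,y;\lambda)$ of
(\ref{G}) is square integrable, and $G(\lambda)$ is Hilbert--Schmidt.
Thus the spectrum consists of real eigenvalues $\lambda_n$, which we
repeat according to multiplicity, with
$\sum_n(1+\lambda_n^2)^{-1}<\infty$.

\section{The trace of the resolvent}\label{trace}

The kernel jumps at $y=x$, but its matrix trace tends to
$\Phi(x)\cdot\Psi(x)/W$ from both sides. We therefore define
\[
 T(\lambda)=\frac1W\int_0^1\Phi\cdot\Psi\,dx,\qquad
 T(\overline\lambda)=\overline{T(\lambda)} .
\]
This function serves as the trace of $G(\lambda)$ in the following
sense.

\begin{lem}\label{lem-trace}
For nonreal $\lambda$ and $z$,
\begin{equation}\label{sum}
 T(\lambda)-T(z)=\sum_n\Big(\frac1{\lambda_n-\lambda}
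 -\frac1{\lambda_n-z}\Big).
\end{equation}
In particular, $T$ is holomorphic and $T'(\lambda)=\Tr G(\lambda)^2$.
\end{lem}

To see this, write the resolvent identity in terms of kernels:
\[
 G(x,y;\lambda)-G(x,y;z)
 =(\lambda-z)\int_0^1G(x,t;\lambda)\,G(t,y;z)\,dt
\]
for almost every $(x,y)$. By (\ref{G}), the left side is continuous off
the diagonal. The right side is continuous on all of $(0,1)^2$, because
$G(x,\cdot\,;\lambda)$ and $G(\cdot\,,y;z)$ depend continuously on $x$
and $y$ in $\mathbf{L_2}$. Take the matrix trace, let $y\to x$, and
integrate over $x$. For Hilbert--Schmidt operators
$\Tr AB=\iint\tr A(x,t)B(t,x)\,dt\,dx$, so the result is
$T(\lambda)-T(z)=(\lambda-z)\Tr G(\lambda)G(z)$. This is (\ref{sum}).
\qed

\bigskip

The next lemma is the main step.

\begin{lem}\label{lem-virial}
For $\Im\lambda>0$,
\begin{equation}\label{exact}
 T(\lambda)=m(1)-\frac{2g}{\lambda}\,\frac{\alpha}{W}
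 +\frac{2g\alpha\beta}{\lambda W^2}\,
 \xi_1(1)\big(\xi_2(1)-m(1)\,\xi_1(1)\big).
\end{equation}
\end{lem}

Both $\Phi$ and $\Psi$ solve (\ref{ode}), so
\[
 (\Phi\cdot\Psi)'=\frac{2g}{x}\,(\phi_1\psi_1-\phi_2\psi_2),\qquad
 (\phi_2\psi_1)'=\lambda\,(\phi_1\psi_1-\phi_2\psi_2).
\]
These two relations give the virial identity
\begin{equation}\label{virial}
 \Phi\cdot\Psi=\frac{d}{dx}\Big\{x\,\Phi\cdot\Psi
 -\frac{2g}{\lambda}\,\phi_2\psi_1\Big\}.
\end{equation}
At $x=1$, where $\psi_1=0$ and $W=\phi_1\psi_2$, the expression in
braces equals $\phi_2\psi_2=m(1)W$. As $x\to0$ we have
$x\,\Phi\cdot\Psi=O(x^{1-2|g|})\to0$ and
$\phi_2\psi_1\to-\alpha\,C_1[\Psi]$. Hence
\[
 T(\lambda)=m(1)-\frac{2g\alpha}{\lambda W}\,C_1[\Psi].
\]
By (\ref{Psi}), $C_1[\Psi]=1-\beta\,\xi_1(1)/\phi_1(1)$. Evaluating
$W=[\Phi,\Xi]$ at $x=1$ gives
$1/\phi_1(1)=\big(\xi_2(1)-m(1)\xi_1(1)\big)/W$, and (\ref{exact})
follows. \qed

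\section{Asymptotic expansion of the trace}\label{expansion}

In this section $\lambda\to\infty$ in a sector
$\Im\lambda\geq\delta|\lambda|$, with $\delta>0$ arbitrary.

The equation $dr/dX=1+r^2-2gr/X$ has a unique formal solution
$r=\sum_{j\geq0}r_jX^{-j}$ with $r_0=i$. Its coefficients are given by
\begin{equation}\label{rec}
 2i\,r_j=(2g-j+1)\,r_{j-1}-\sum_{l=1}^{j-1}r_l\,r_{j-l},\qquad j\geq1 .
\end{equation}
By induction, $r_j$ is real for odd $j$ and purely imaginary for even
$j$.

\begin{lem}\label{lem-m}
For every $N\geq0$,
$\ m(1)=\sum_{j=0}^Nr_j\lambda^{-j}+O(|\lambda|^{-N-1})$.
\end{lem}

We compare $m$ on $\frac12\leq x\leq1$ with
$\tilde m(x)=\sum_{j=0}^Nr_j(\lambda x)^{-j}$. Uniformly on this
interval, $\tilde m=i+O(|\lambda|^{-1})$, and by (\ref{rec}) $\tilde m$
satisfies the differential equation in (\ref{Riccati}) up to
$O(|\lambda|^{-N})$. Set
\[
 w=\frac{m-i}{m+i},\qquad \tilde w=\frac{\tilde m-i}{\tilde m+i}.
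\]
Then $|w|<1$ because $\Im m>0$, and $|\tilde w|<1$ for large
$|\lambda|$. Eq.~(\ref{Riccati}) becomes
$w'=2i\lambda w-(g/x)(1-w^2)$, and $\tilde w$ satisfies the same
equation up to $O(|\lambda|^{-N})$. Subtracting,
\[
 (w-\tilde w)'=\Big\{2i\lambda+\frac gx\,(w+\tilde w)\Big\}(w-\tilde w)
 +O(|\lambda|^{-N}).
\]
The coefficient in braces has real part at most $2-2\Im\lambda$, which
is at most $-\Im\lambda$ for large $|\lambda|$. Integration from
$\frac12$ to $1$ gives
\[
 |w(1)-\tilde w(1)|\leq2e^{-\Im\lambda/2}
 +O\big(|\lambda|^{-N}/\Im\lambda\big)=O(|\lambda|^{-N-1}).
\]
Since $\tilde w(1)\to0$ and the inverse map $w\mapsto i(1+w)/(1-w)$ is
Lipschitz near $0$, the lemma follows. \qed

\bigskip

In particular $m(1)$ is bounded, so by (\ref{bounds}) the last term of
(\ref{exact}) is exponentially small. It remains to expand the middle
term, which is explicit. Suppose first that $\alpha\beta g\neq0$, and
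put
\begin{equation}\label{rho}
 \rho=-\kappa\,\frac\beta\alpha,\qquad
 \varepsilon=\operatorname{sign}g,\qquad
 \omega=\big(\rho\,e^{-i\pi\nu}\big)^{\varepsilon}.
\end{equation}
Here $\rho$ is the parameter $\rho(\alpha,\beta)$ of \cite{FMPS}. By
(\ref{W}), $\alpha/W=(1-\rho\,e^{-i\pi\nu}\lambda^{-2g})^{-1}$. We
expand this geometric series in powers of $\lambda^{-2g}$ if $g>0$, and
in powers of $\lambda^{2g}$ if $g<0$. For large $|\lambda|$ the result
is
\begin{equation}\label{geom}
 2g\,\frac\alpha W=b+2|g|\sum_{k\geq1}\omega^k\lambda^{-2|g|k},
\end{equation}
with $b=g+|g|$. If $\alpha\beta g=0$, then (\ref{geom}) holds with
$\omega=0$, taking $b=2g$ when $\beta=0$ and $b=0$ otherwise. We adopt
these values of $\omega$ and $b$.

\begin{thm}\label{thm-res}
For every extension $D^{(\alpha,\beta)}$, as $\lambda\to\infty$ in any
sector $\Im\lambda\geq\delta|\lambda|$,
\begin{align}
 T(\lambda)&\sim\sum_{j\geq0}\frac{r_j}{\lambda^j}-\frac b\lambda
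 -2|g|\sum_{k\geq1}\omega^k\lambda^{-1-2|g|k},\label{Texp}\\
 \Tr G(\lambda)^2&\sim\sum_{k\geq2}\frac{A_k}{\lambda^k}
 +\frac b{\lambda^2}
 +2|g|\sum_{k\geq1}(1+2|g|k)\,\omega^k\lambda^{-2-2|g|k},\label{G2exp}
\end{align}
where $A_k=(1-k)\,r_{k-1}$. In the lower half plane the same expansions
hold with complex conjugate coefficients.
\end{thm}

Eq.~(\ref{Texp}) is obtained by inserting Lemma \ref{lem-m} and
(\ref{geom}) in (\ref{exact}). It may be differentiated term by term, by
Cauchy's estimate for the remainder in a slightly larger sector, and
this gives (\ref{G2exp}). The last assertion follows from
$T(\overline\lambda)=\overline{T(\lambda)}$. \qed

\bigskip

The recursion (\ref{rec}) yields
\begin{gather*}
 A_2=-g,\qquad A_3=i\,g(g-1),\qquad A_4=-\tfrac32\,g(g-1),\\
 A_5=\tfrac i2\,(g-3)(g-1)\,g\,(g+2),
\end{gather*}
which are the values listed in \cite{FMPS}.

\section{The poles of the $\zeta$ and $\eta$ functions}\label{spectral}

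Let $\zeta_\pm(s)=\sum_{\pm\lambda_n>0}|\lambda_n|^{-s}$ and, with the
branch chosen in \cite{FMPS},
\[
 \zeta(s)=\zeta_+(s)+e^{-i\pi s}\zeta_-(s),\qquad
 \eta(s)=\zeta_+(s)-\zeta_-(s).
\]
Changing the sign of the second component transforms
$D^{(\alpha,\beta)}$ into $-D^{(\alpha,-\beta)}$, so that
\begin{equation}\label{reflect}
 \zeta_-^{(\alpha,\beta)}(s)=\zeta_+^{(\alpha,-\beta)}(s).
\end{equation}

\begin{thm}\label{thm-zeta}
The series $\zeta_\pm(s)$ converge for $\Re s>1$ and extend
meromorphically to $\mathbb{C}$, with at most simple poles.

\smallskip\noindent
{\rm (i)} The poles of $\zeta_+$ lie among the points $s=1-j$,
$j=0,2,4,\dots$, with residues $\Im r_j/\pi$, and, if
$\alpha\beta g\neq0$, the points $s=-2|g|k$, $k=1,2,\dots$, with
residues
\begin{equation}\label{Rk}
 R_k=\frac{2g}{\pi}\,\rho^{\varepsilon k}\,
 \sin\big[(\tfrac12-g)\,k\pi\big].
\end{equation}
At a point belonging to both families the two residues are added.

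\smallskip\noindent
{\rm (ii)} If $\alpha\beta g\neq0$, the poles of $\zeta$ and $\eta$ lie
among the points $s=-2|g|k$, $k=1,2,\dots$, and
\begin{align}
 \Res_{s=-2|g|k}\zeta(s)&=(-1)^{k+1}\,\frac{2g}{\pi}\,\omega^k\,
 \sin(2gk\pi),\label{reszeta}\\
 \Res_{s=-2|g|k}\eta(s)&=\big[1-(-1)^k\big]\,R_k .\label{reseta}
\end{align}

\smallskip\noindent
{\rm (iii)} If $\alpha\beta g=0$, then $\zeta$ and $\eta$ are entire. If
$\alpha\beta=0$, then $\eta\equiv0$.
\end{thm}

For the proof, let $n_0=\dim\ker D$ and
\[
 h(\lambda)=\sum_{\lambda_n\neq0}
 \Big(\frac1{\lambda_n-\lambda}-\frac1{\lambda_n}\Big).
\]
By Lemma \ref{lem-trace}, $h(\lambda)-T(\lambda)-n_0/\lambda$ has the
same value at all nonreal $\lambda$. Comparing $\lambda$ with
$\overline\lambda$ shows that this value is real. So $h$ has the
expansion (\ref{Texp}), apart from real changes in the coefficients of
$\lambda^0$ and $\lambda^{-1}$. For $\mu>0$,
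\[
 h(i\mu)=\sum_{\lambda_n\neq0}
 \frac{i\mu-\mu^2/\lambda_n}{\lambda_n^2+\mu^2}.
\]
This function is $O(\mu)$ at the origin, and it is bounded at infinity
by (\ref{Texp}).

Take $1<s<2$ and integrate term by term, using Euler's formula
$\int_0^\infty y^{a-1}(1+y^2)^{-1}dy=\pi/(2\sin\frac{\pi a}2)$ for
$0<a<2$:
\begin{align*}
 \int_0^\infty\mu^{-s}\,\Im h(i\mu)\,d\mu
 &=\frac{\pi}{2\sin\frac{\pi s}2}\,\big(\zeta_+(s)+\zeta_-(s)\big),\\
 \int_0^\infty\mu^{-s}\,\Re h(i\mu)\,d\mu
 &=\frac{\pi}{2\cos\frac{\pi s}2}\,\big(\zeta_+(s)-\zeta_-(s)\big).
\end{align*}
In the first line all terms are positive and the integral is finite.
This proves that $\zeta_\pm(s)$ converge for $\Re s>1$, which in turn
justifies the second line. Hence
\begin{equation}\label{Mellin}
 \zeta_+(s)=\frac1\pi\int_0^\infty\mu^{-s}
 \Big\{\sin\frac{\pi s}2\,\Im h(i\mu)
 +\cos\frac{\pi s}2\,\Re h(i\mu)\Big\}\,d\mu .
\end{equation}

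The integral over $(0,1)$ is holomorphic for $\Re s<2$. On $(1,\infty)$
we insert the expansion of $h$. A remainder $O(\mu^{-P})$, where $P$ can
be taken as large as we wish, contributes a function holomorphic for
$\Re s>1-P$. A term $c\,\lambda^{-p}$ contributes
\[
 \frac{\sin\frac{\pi s}2\,\Im\big(c\,e^{-i\pi p/2}\big)
 +\cos\frac{\pi s}2\,\Re\big(c\,e^{-i\pi p/2}\big)}{\pi\,(s-1+p)} ,
\]
whose only possible singularity is a simple pole at $s=1-p$, with
residue $\Im c/\pi$. This gives the meromorphic extension, and the
residues can be read from (\ref{Texp}). Real coefficients give no pole.
The term $r_j\lambda^{-j}$ gives the residue $\Im r_j/\pi$, and the
$k$-th unusual term gives $-2|g|\Im(\omega^k)/\pi=R_k$. This proves (i).

By (\ref{reflect}), the residues of $\zeta_-$ are those of $\zeta_+$
with $\rho$ replaced by $-\rho$. Thus $R_k$ becomes $(-1)^kR_k$, while
the residues $\Im r_j/\pi$ are unchanged. The latter cancel in $\eta$.
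They also cancel in $\zeta$, since $e^{-i\pi s}=-1$ at odd integers.
This leaves (\ref{reseta}) for $\eta$, and for $\zeta$ the residue
\[
 R_k\big(1+(-1)^ke^{2\pi i|g|k}\big)
 =R_k\big(1+e^{-2\pi i\varepsilon\nu k}\big)
 =\frac{2g}\pi\,\omega^k\sin(2\pi\nu k),
\]
which is (\ref{reszeta}). If $\alpha\beta g=0$ there are no unusual
terms, so no pole remains. Finally, if $\alpha\beta=0$, then
$D^{(\alpha,-\beta)}=D^{(\alpha,\beta)}$, and (\ref{reflect}) gives
$\eta\equiv0$. \qed

\bigskip

The residue of $\zeta_+$ at $s=1$ is $1/\pi$. For $k=j+1\geq2$, the
residue $\Im r_j/\pi$ at $s=2-k$ equals $\Re\{iA_k\}/((k-1)\pi)$, the
form given in \cite{FMPS}. When $\alpha\beta g\neq0$, each of $\zeta_+$,
$\zeta$ and $\eta$ has a genuine pole at $s=-2|g|$. If moreover $g$ is
irrational, no $R_k$ vanishes.

The residues $R_k$ are proportional to $(\beta/\alpha)^{\varepsilon k}$.
They come entirely from the term $\alpha/W$ in (\ref{exact}), which is
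built from boundary values at the origin and does not involve the
endpoint $x=1$. This agrees with the suggestion in \cite{FMPS} that they
are locally determined at the singularity.

\section{Comments on a sign}\label{sign}

The extension dependent terms in (\ref{G2exp}), and the residues
(\ref{Rk})--(\ref{reseta}), are the negatives of those printed in the
arXiv version of \cite{FMPS} dated August 12, 2003. The difference
originates in Eq.~(5.4) of that paper, which gives two expressions for
the trace of the difference between the resolvents with $\alpha=0$ and
with $\beta=0$. By the recurrence
$J_{p\pm1}(\lambda)=(p/\lambda)J_p(\lambda)\mp J_p'(\lambda)$, the first
of them is
\[
 \frac{2g}\lambda+\frac{J_{g+1/2}(\lambda)}{J_{g-1/2}(\lambda)}
 +\frac{J_{-g-1/2}(\lambda)}{J_{1/2-g}(\lambda)}
 =\frac{2g}\lambda+\frac{J'_\nu(\lambda)}{J_\nu(\lambda)}
 -\frac{J'_{-\nu}(\lambda)}{J_{-\nu}(\lambda)} .
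\]
It is asymptotic to $2g/\lambda$, as (\ref{Texp}) requires. The second
expression printed there is the negative of the right side above, and it
is the one carried into the asymptotic expansions. Once this sign is
restored, Eqs.~(6.6), (7.10), (7.14), (7.16) and (7.17) of \cite{FMPS}
agree with Theorems \ref{thm-res} and \ref{thm-zeta}. The positions of
the poles are not affected.

A leading order calculation, which is no part of the proof, gives an
independent check. For $g<0$, the eigenvalue equation of \cite{FMPS} is
$J_{-\nu}(\lambda)=\rho^{-1}\lambda^{2g}J_\nu(\lambda)$. Its large
positive roots are displaced from the zeros of $J_{-\nu}$ by about
$-\rho^{-1}\cos(\pi g)\,(n\pi)^{2g}$. This changes $\zeta_+(s)$ by about
$s\,\rho^{-1}\cos(\pi g)\sum_n(n\pi)^{2g-s-1}$, whose residue at $s=2g$
is $(2g/\pi)\,\rho^{-1}\cos(\pi g)=R_1$.

\begin{thebibliography}{99}

\bibitem{Dowker} J.~S.~Dowker and R.~Critchley, \emph{Effective
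Lagrangian and energy-momentum tensor in de Sitter space}, Phys.\ Rev.\
D \textbf{13} (1976), 3224.

\bibitem{Hawking} S.~W.~Hawking, \emph{Zeta function regularization of
path integrals in curved spacetime}, Commun.\ Math.\ Phys.\ \textbf{55}
(1977), 133.

\bibitem{Seeley} R.~Seeley, \emph{Analytic extension of the trace
associated with elliptic boundary problems}, Amer.\ J.\ Math.\
\textbf{91} (1969), 963.

\bibitem{Callias} C.~J.~Callias, \emph{The heat equation with singular
coefficients}, Commun.\ Math.\ Phys.\ \textbf{88} (1983), 357.

\bibitem{BS} J.~Br\"uning and R.~Seeley, \emph{Regular singular
asymptotics}, Adv.\ Math.\ \textbf{58} (1985), 133.

\bibitem{Mooers} E.~A.~Mooers, \emph{Heat kernel asymptotics on
manifolds with conic singularities}, J.\ Anal.\ Math.\ \textbf{78}
(1999), 1.

\bibitem{FPW} H.~Falomir, P.~A.~G.~Pisani and A.~Wipf, \emph{Pole
structure of the Hamiltonian $\zeta$-function for a singular potential},
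arXiv:math-ph/0112019.

\bibitem{FMPS} H.~Falomir, M.~A.~Muschietti, P.~A.~G.~Pisani and
R.~Seeley, \emph{Unusual poles of the $\zeta$-functions for some regular
singular differential operators}, J.\ Phys.\ A \textbf{36} (2003), 9991;
arXiv:math-ph/0303030.

\bibitem{FP12} H.~Falomir and P.~A.~G.~Pisani, \emph{Spectral functions
of non essentially selfadjoint operators}, J.\ Phys.\ A \textbf{45}
(2012), 374017; arXiv:1202.6332.

\bibitem{FMP} H.~Falomir, M.~A.~Muschietti and P.~A.~G.~Pisani,
\emph{On the resolvent and spectral functions of a second order
differential operator with a regular singularity},
arXiv:math-ph/0404034.

\bibitem{FP05} H.~Falomir and P.~A.~G.~Pisani, \emph{Krein's formula and
heat-kernel expansion for some differential operators with a regular
singularity}, arXiv:math-ph/0512057.

\bibitem{KLP} K.~Kirsten, P.~Loya and J.~Park, \emph{Exotic expansions
and pathological properties of $\zeta$-functions on conic manifolds},
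J.\ Geom.\ Anal.\ \textbf{18} (2008), 835. See also their announcement,
arXiv:0812.0385.

\bibitem{FPS} G.~Fucci, M.~Piorkowski and J.~Stanfill,
\emph{$\zeta$-functions via contour integrals and universal sum rules},
arXiv:2508.15699.

\bibitem{Watson} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel
Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{CG} S.~Clark and F.~Gesztesy, \emph{Weyl--Titchmarsh
$M$-function asymptotics, local uniqueness results, trace formulas, and
Borg-type theorems for Dirac operators}, Trans.\ Amer.\ Math.\ Soc.\
\textbf{354} (2002), 3475; arXiv:math/0102040.

\end{thebibliography}

\end{document}
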